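\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Construction}[equation]{Construction}
\newtheorem{rem}[equation]{Remark}

\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\ko}{\mathcal O}
\newcommand{\kt}{\mathcal T}
\newcommand{\Mbar}{\overline{\mathfrak M}_{1,1}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\title[Stable Godeaux surfaces of del Pezzo type]{Deformations of stable
Godeaux surfaces of del Pezzo type: a short proof and a correction}
\author{Claude}
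\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rollenske obtained stable Godeaux surfaces by glueing two nodal
anticanonical curves on a del Pezzo surface of degree 1. We give a short
proof that, off an explicit hyperplane in the parameter space, they have only
locally trivial deformations and fill an irreducible open subset of dimension
8 in the moduli space.

The hyperplane cannot be included, as it is in the original statement: the
surfaces on it are obstructed and smoothable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Godeaux surfaces, the minimal complex surfaces of general type with $K^2=1$
and $p_g=q=0$, have long resisted classification. Their moduli space lies in
the projective moduli space $\Mbar$ of stable surfaces with
$K^2=\chi(\ko)=1$, where examples are easier to write down. One then has to
decide which of these examples are limits of smooth surfaces.

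In \cite{Rol} Rollenske glues two nodal anticanonical curves on a smooth del
Pezzo surface of degree 1 to each other. We will see that the resulting
surfaces are exactly the surfaces $X_b$ obtained from the smooth sextics
\begin{equation}\label{eq: sextic}
 z\bigl(z-(x_1+x_2)y\bigr)=y^3+x_1x_2\bigl(g_2(x_1,x_2)\,y+g_4(x_1,x_2)\bigr)
\end{equation}
in $\IP(1,1,2,3)$ by identifying, for all $t\in\IP^1$, the points
\begin{equation}\label{eq: gamma}
 \gamma_1(t)=(0:1-t:t:t)\quad\text{and}\quad\gamma_2(t)=(t:0:1-t:1-t).
\end{equation}
Here $g_d$ is a form of degree $d$, and $b=(g_2,g_4)$ runs through the open
set $B\subset\IC^8$ where the sextic is smooth. We put
\[
 \alpha_1=g_4(0,1),\qquad \alpha_2=g_4(1,0),\qquad
 H=\{b\in B\mid \alpha_1+\alpha_2=1\}.
\]

\begin{thmA}
For $b\in B\setminus H$ the surface $X_b$ has a smooth $8$-dimensional
Kuranishi space, and each of its deformations is locally trivial. The locus
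of these surfaces in $\Mbar$ is open and irreducible, and its singularities
are at worst finite quotient singularities.
\end{thmA}

This is the main theorem of \cite{Rol} for a general del Pezzo surface, as
announced in the abstract of that paper, with the word ``general'' made
explicit. However, \cite[Thm.~A]{Rol} itself is stated for every surface
coming from the construction, that is, for all $b\in B$. We do not prove that
statement, because it is false: both its local and its global part fail at
every point of $H$.

\begin{thmB}
The set $H$ is not empty. For $b\in H$ the Kuranishi space of $X_b$ is
isomorphic to $\{s_1s_2=0\}\subset(\IC^9,0)$. One branch consists of the
locally trivial deformations, and the other contains smooth Godeaux surfaces.
\end{thmB}

So Rollenske's component exists, but it meets the closure of the classical
moduli space in a divisor. The step of \cite{Rol} that breaks down is
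identified in Remark~\ref{rem: gap}.

Sections \ref{sect: surface} and \ref{sect: family} recall the construction
and bring it into the form \eqref{eq: sextic}, from which irreducibility is
evident. As in \cite{Rol}, the main task is to find the cohomology of the
sheaves $\kt_X$ and $\kt^1_X$. In Section~\ref{sect: deformations} we do this
by Serre duality for the first and by a partial fraction decomposition for
the second. These replace the torsion differentials, the relative duality,
the deformation theory of the conductor and the partial resolution used
there. Theorem~A follows in Section~\ref{sect: proof}.
Section~\ref{sect: special} is needed only for Theorem~B.

A direct computation of $H^0(\kt^1_X)$ was asked for at the end of
\cite[Sect.~4]{Rol}. Ours starts from Friedman's description of $\kt^1_X$
\cite{Fri}. The closest earlier work is by Soukhanov \cite{Sou19,Sou20}, who
performs the same glueing after blowing up a further point on one of the
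curves. He studies the glueing data of $\kt^1$ at the triple point, finds a
$7$-dimensional family of $d$-semistable surfaces and constructs smoothings.
The existence of a divisor on which $\kt^1_X$ has a section is essentially
contained in \cite[Sect.~4.2]{Sou19}, where it comes from an asymptotic
analysis of degenerating pairs of cubics, though we are not aware that the
conflict with \cite{Rol} has been pointed out. Matching values at triple
points is also the method of Jiang and Tseng for a surface glued from the
quintic del Pezzo surface \cite[Sect.~3]{JT}. What we add is the choice of
coordinates \eqref{eq: sextic}, modelled on the equation of the Tate curve,
and the use of $x_1/x_2$ to trivialise $\kt^1_X$. Together they reduce the
problem to one linear equation. No result of \cite{Rol,Sou19,Sou20,JT} is
assumed below.

\section{The surface}\label{sect: surface}

We work over $\IC$, and local statements refer to the analytic topology. The
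material of this section is from \cite[Sect.~2]{Rol}, in different notation.

\begin{Construction}\label{Construction}
Take a smooth del Pezzo surface $\bar X$ of degree 1 and two distinct
irreducible curves $\bar D_1,\bar D_2\in|-K_{\bar X}|$ with nodes $Q_1,Q_2$.
As $\bar D_1\bar D_2=1$, they cross transversally at a single point $Q_3$.
Ordering the branches at $Q_1$ and $Q_2$ amounts to choosing normalisations
$\gamma_i\colon\IP^1\to\bar D_i$ with
\[
 \gamma_1(0)=\gamma_1(\infty)=Q_1,\qquad
 \gamma_2(1)=\gamma_2(\infty)=Q_2,\qquad
 \gamma_1(1)=\gamma_2(0)=Q_3 .
\]
Let $D$ be the seminormal curve obtained from $\IP^1$ by identifying
$0,1,\infty$ to one point $P$. Map $\bar D=\bar D_1\cup\bar D_2$ to $D$ by
$\gamma_i(t)\mapsto t$, and let
\[\pi\colon\bar X\to X=\bar X\sqcup_{\bar D}D\]
be the pushout. (The points $P_1,P_2,P_3$ of \cite[Fig.~1]{Rol} are
$t=0,\infty,1$.)
\end{Construction}

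The pushout of a quasi-projective scheme along a finite morphism from a
closed subscheme exists as a scheme \cite[Thm.~5.4]{Fer}. Functions on $X$
are the functions $h$ on $\bar X$ with $\gamma_1^*h=\gamma_2^*h$. Thus at a
point $t\in D\setminus\{P\}$ two smooth sheets cross normally. We call the
germ $(\bar X,\gamma_i(t))$ the $i$-th sheet.

On the three branches of $D$ at $P$ we use the parameters
\[u=t,\qquad v=1-t,\qquad w=1/t.\]
Extend them to coordinates $(u,w)$ at $Q_1$, $(v,w)$ at $Q_2$ and $(u,v)$ at
$Q_3$ on $\bar X$, such that the branches of $\bar D$ are the axes. The three
planes are glued along equally named axes, so
\begin{equation}\label{eq: model}
 (X,P)=\{uvw=0\}\subset(\IC^3,0).
\end{equation}

\begin{prop}
$X$ is a Gorenstein stable surface with $K_X^2=1$ and $p_g=q=0$.
\end{prop}
\begin{proof}
It has normal crossings, and $\pi^*K_X=K_{\bar X}+\bar D=-K_{\bar X}$ is
ample of square 1. The ideal of $D$ is $\pi_*\ko_{\bar X}(-\bar D)$, so
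$\chi(\ko_X)=\chi(2K_{\bar X})+\chi(\ko_D)=2-1=1$. The pullback of a section
of $K_X$ vanishes at the base point $Q_3$ of $|-K_{\bar X}|$, hence also at
$Q_1$ and $Q_2$. No member of this pencil contains both points, so $p_g=0$
and then $q=0$.
\end{proof}

\section{The family}\label{sect: family}

The smooth del Pezzo surfaces of degree 1 are the smooth sextics in
$\IP(1,1,2,3)$, and $x_1,x_2$ may be taken to be any basis of $H^0(-K)$
\cite[Thm.~III.3.5]{Kol96}. On \eqref{eq: sextic} the curves
$\bar D_i=\{x_i=0\}$ do not depend on $b$. They are nodal, and
\eqref{eq: gamma} normalises them as required in
Construction~\ref{Construction}, with
\[Q_1=(0:1:0:0),\qquad Q_2=(1:0:0:0),\qquad Q_3=(0:0:1:1).\]
Pushing out the family of sextics along $\bar D\times B\to D\times B$ gives a
family over $B$ with fibres $X_b$. It is locally trivial, in particular flat,
since the local coordinates of Section~\ref{sect: surface} can be chosen
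holomorphically in $b$.

\begin{prop}\label{prop: family}
Every surface from Construction~\ref{Construction} is isomorphic to some
$X_b$. The image of $(\alpha_1,\alpha_2)\colon B\to\IC^2$ is $(\IC^*)^2$. In
particular, neither $H$ nor $B\setminus H$ is empty.
\end{prop}
\begin{proof}
Write $\bar X$ as $z^2=y^3+a_4(x_1,x_2)y+a_6(x_1,x_2)$ with
$\bar D_i=\{x_i=0\}$. Since $\bar D_1$ is nodal, for $x_1=0$ the right-hand
side is $(y-rx_2^2)^2(y+2rx_2^2)$ with $r\neq0$. Rescale $x_2$ so that
$r=1/12$, and treat $x_1$ in the same way. With $\ell=x_1+x_2$, the
substitution $(y,z)\mapsto(y+\ell^2/12,\,z-\ell y/2)$ now gives
\eqref{eq: sextic}. In the old coordinates, the branch $t=0$ of $\gamma_1$
has the tangent $2z=x_2(y-x_2^2/12)$. So the sign of $x_2$, which was still
free, selects the order of the branches at $Q_1$. The sign of $x_1$ does the
same at $Q_2$. This proves the first claim.

In the chart $x_2=1$ the sextic is
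\begin{equation}\label{eq: chart}
 z(z-y)-y^3=x_1\,(yz+g_2y+g_4),
\end{equation}
and the last bracket takes the value $\alpha_1$ at $Q_1$. From this and
symmetry, the sextic is smooth at $Q_i$ if and only if $\alpha_i\neq0$, for
$i=1,2$. It is smooth at the other points of $\bar D$, because one of the
Cartier divisors $\bar D_i$ is. Finally, adding a general multiple of
$(x_1x_2)^3$ to the equation preserves $\alpha_1,\alpha_2$ and, by Bertini's
theorem, makes the sextic smooth outside $\bar D$.
\end{proof}

The only further information we need from the equation is the leading term of
the rational function $\varphi=x_1/x_2$ at the nodes of $\bar D$. We write
$h\sim h'$ if $h=eh'$, where $e$ is holomorphic with value $1$ at the point
in question.

\begin{lem}\label{lem: leading}
In the coordinates of Section~\ref{sect: surface},
\[
 \varphi\sim-\frac{uw}{\alpha_1}\ \text{ at }Q_1,\qquad
 \frac1\varphi\sim\frac{vw}{\alpha_2}\ \text{ at }Q_2,\qquad
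 \varphi\sim\frac uv\ \text{ at }Q_3 .
\]
\end{lem}
\begin{proof}
The divisor of $\varphi$ is $\bar D_1-\bar D_2$, so only the constants have
to be found. In the chart $x_2=1$ we have $z=t/(1-t)^3$ and
$z-y=t^2/(1-t)^3$ along $\gamma_1$. Hence $z\equiv u$ and $z-y\equiv-w$
modulo $(u,w)^2$, and \eqref{eq: chart} gives the first formula. In the chart
$x_1=1$ we have $z=(1-t)/t^3$ and $z-y=(1-t)^2/t^3$ along $\gamma_2$. Hence
$z\equiv v$ and $z-y\equiv w$ modulo $(v,w)^2$, which gives the second.
Lastly, $x_1y/z=t$ along $\gamma_2$ and $x_2y/z=1-t$ along $\gamma_1$, so
$x_1y/z\sim u$ and $x_2y/z\sim v$ at $Q_3$.
\end{proof}

\section{Infinitesimal deformations}\label{sect: deformations}

Let $X=X_b$, let $\kt_X$ be its tangent sheaf, and set
$\kt^1_X=\mathcal Ext^1(\Omega_X,\ko_X)$ and $T^i_X=\Ext^i(\Omega_X,\ko_X)$.
Since $X$ is locally a reduced hypersurface, the higher $\mathcal Ext$
sheaves vanish and there is an exact sequence
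\begin{equation}\label{eq: ext}
 0\to H^1(\kt_X)\to T^1_X\to H^0(\kt^1_X)\to H^2(\kt_X)\to T^2_X
 \to H^1(\kt^1_X)\to0 .
\end{equation}

\begin{lem}\label{lem: T0}
We have $h^1(\kt_X)=8$ and $h^2(\kt_X)=0$.
\end{lem}
\begin{proof}
In the model \eqref{eq: model}, which also contains the double points, the
sheaf $\kt_X$ is generated by $u\partial_u,v\partial_v,w\partial_w$. So its
sections restrict to arbitrary vector fields on the three axes vanishing at
the origin. Those restricting to zero are the triples of vector fields on the
three planes that vanish along the axes. With $\nu\colon\IP^1\to D$ the
normalisation, we obtain the sequence, found in \cite{Rol} by duality,
\[
 0\to\pi_*\kt_{\bar X}(-\bar D)\to\kt_X\to
 \nu_*\kt_{\IP^1}(-[0]-[1]-[\infty])\to0 .
\]
The last term is $\nu_*\ko_{\IP^1}(-1)$ and has no cohomology. Moreover
$\kt_{\bar X}(-\bar D)\cong\kt_{\bar X}(2K_{\bar X})\cong
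\Omega_{\bar X}(K_{\bar X})$ is the Serre dual of $\kt_{\bar X}$. Therefore
$h^i(\kt_X)=h^{2-i}(\kt_{\bar X})$.

Now $h^0(\kt_{\bar X})=0$, because $\bar X$ is the plane blown up in eight
points, no three on a line. Then also
$h^2(\kt_{\bar X})=h^0(\kt_{\bar X}(-\bar D))=0$, and Riemann--Roch gives
$h^1(\kt_{\bar X})=10-2K_{\bar X}^2=8$.
\end{proof}

Next we recall the local description of $\kt^1_X$, compare
\cite[Sect.~2]{Fri}. Near a point of $D$ write $X=\{F=0\}\subset\IC^3$. The
partial derivatives of $F$ generate the ideal of $D$, so dualising the
conormal sequence gives a natural isomorphism
\[\kt^1_X\cong\mathcal Hom\bigl((F)/(F^2),\ko_D\bigr).\]
Thus $\kt^1_X$ is a line bundle on $D$. A section $\xi$ assigns a function
$\xi(F)$ on $D$ to each local equation $F$, subject to
$\xi(eF)=e|_D\,\xi(F)$. The first order deformation $F=\epsilon h$ has
$\xi(F)=h|_D$.

\begin{prop}\label{prop: T1}
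Sending $\xi$ to the value of $\xi(uvw)$ at $P$ gives an isomorphism
\[H^0(\kt^1_X)\cong\{\lambda\in\IC\mid(\alpha_1+\alpha_2-1)\lambda=0\}.\]
Moreover $h^1(\kt^1_X)=h^0(\kt^1_X)$.
\end{prop}
\begin{proof}
Along $D\setminus\{P\}$ let $\varphi_1$ be the function equal to $\varphi$ on
the first sheet and to $0$ on the second. Let $\varphi_2$ be equal to
$1/\varphi$ on the second sheet and to $0$ on the first. Lifting them to
$\IC^3$, we get a local equation $\varphi_1\varphi_2$ of $X$. Other lifts
multiply it by a unit which is $1$ on $D$. Hence a section $\xi$ of $\kt^1_X$
over $D\setminus\{P\}$ is the same as a holomorphic function
\[f(t)=\xi(\varphi_1\varphi_2),\qquad t\in\IC\setminus\{0,1\}.\]

On each of the three punctured axes at $P$, Lemma~\ref{lem: leading} compares
this equation with $uvw$:
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c|c}
 \text{axis}&\text{first, second sheet at}&\varphi_1\varphi_2\sim{}
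   &\xi(uvw)\sim{}\\ \hline
 u=t&Q_1,\ Q_3&-\dfrac{uw}{\alpha_1}\cdot\dfrac vu&-\alpha_1\,tf\\
 v=1-t&Q_3,\ Q_2&\dfrac uv\cdot\dfrac{vw}{\alpha_2}&\alpha_2\,(1-t)f\\
 w=1/t&Q_1,\ Q_2&-\dfrac{uw}{\alpha_1}\cdot\dfrac{vw}{\alpha_2}
   &-\alpha_1\alpha_2\,tf
\end{array}
\]
The section $\xi$ extends over $P$ if and only if $\xi(uvw)$ does, that is,
if and only if the entries of the last column have the same finite value at
$t=0$, $1$ and $\infty$, respectively. The values are finite precisely when
$f$ has at most simple poles at $0,1$ and vanishes at $\infty$, so that
\begin{equation}\label{eq: f}
 f=-\frac{\lambda_1}{\alpha_1t}+\frac{\lambda_2}{\alpha_2(1-t)}
\end{equation}
for some constants $\lambda_1,\lambda_2$. The three values are then
$\lambda_1$, $\lambda_2$ and $\alpha_2\lambda_1+\alpha_1\lambda_2$. Equating
them proves the first claim.

We have also seen that $\nu^*\kt^1_X\cong\ko_{\IP^1}([0]+[1]-[\infty])$ has
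degree 1. Thus $\chi(\kt^1_X)=1+\chi(\ko_D)=0$.
\end{proof}

Inserting Lemma~\ref{lem: T0} and Proposition~\ref{prop: T1} into
\eqref{eq: ext} yields:

\begin{cor}\label{cor: dimensions}
The pair $(\dim T^1_X,\dim T^2_X)$ is $(8,0)$ for $b\notin H$ and $(9,1)$ for
$b\in H$.
\end{cor}

\begin{rem}\label{rem: gap}
The last lemma of \cite[Sect.~4]{Rol} asserts that $H^0(\kt^1_X)$ always
vanishes. Its proof blows up $P$ in the total space of a deformation
$uvw=\epsilon$, treats the new central fibre as a reduced normal crossing
surface, and finds that $\kt^1$ has degree $-5$ on the strict transform of
$D$. But the exceptional plane occurs in that fibre with multiplicity 3. The
strict transforms of the $\bar D_i$ have self-intersection $-4$, so counting
the three triple points with this multiplicity gives $-4-4+3\cdot3=1$ in
place of $-4-4+3=-5$, and there is no contradiction.
\end{rem}

\section{Proof of Theorem A}\label{sect: proof}

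We use three general facts about the Kuranishi space $\Def(X)$ of a stable
surface $X$ with hypersurface singularities.
\begin{enumerate}
\item[(a)] $\Def(X)$ is the zero fibre of a holomorphic map germ
$(T^1_X,0)\to(T^2_X,0)$ without linear terms \cite{Pal}.
\item[(b)] The locally trivial deformations are those induced from a closed
subspace $L\subset\Def(X)$ \cite{FK}. Its tangent space is $H^1(\kt_X)$, and
it is smooth if $H^2(\kt_X)=0$ \cite[Sect.~2.4]{Ser}.
\item[(c)] Stable surfaces with fixed invariants form a separated
Deligne--Mumford stack of finite type \cite[Ch.~8]{Kol23}. As $X$ is
Gorenstein, $\Def(X)$ is a local chart. So $\Def(X)$ is also the Kuranishi
space of each nearby fibre, and its quotient by the finite group $\Aut(X)$ is
a neighbourhood of $[X]$ in the coarse moduli space.
\end{enumerate}

Let $X=X_b$ with $b\notin H$. By Corollary~\ref{cor: dimensions} we have
$L\subset\Def(X)\subset(\IC^8,0)$, and by Lemma~\ref{lem: T0} the space $L$
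is smooth of dimension 8. Hence all three germs coincide, which is the first
claim.

The Kuranishi family is thus locally a product. Its normalisation is
therefore a smooth family, in which the two nodal curves and their glueing
deform without changing the pattern of Construction~\ref{Construction}.
Ampleness is an open condition, so the nearby normalisations are del Pezzo
surfaces of degree 1. The two curves stay anticanonical, since their
cohomology classes are constant. By Proposition~\ref{prop: family} every
nearby fibre is some $X_{b'}$. It has $\dim T^1=8$ by (c), so $b'\notin H$ by
Corollary~\ref{cor: dimensions}.

It follows from (c) that the image of the morphism $B\setminus H\to\Mbar$ is
open in the analytic topology, and is locally the quotient of a smooth germ
by a finite group. Being constructible, it is Zariski open. It is irreducible
because $B\setminus H$ is a non-empty Zariski open subset of $\IC^8$. \qed

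\section{The surfaces on the hyperplane}\label{sect: special}

We now prove Theorem B. By Proposition~\ref{prop: family} the set $H$ is not
empty. Let $X=X_b$ with $b\in H$. By (a) and
Corollary~\ref{cor: dimensions}, the space $\Def(X)$ is cut out in
$(\IC^9,0)$ by one equation of order at least 2. By (b) and
Lemma~\ref{lem: T0} it contains $L$ as a smooth hypersurface $\{s=0\}$ of
$(\IC^9,0)$. So the equation is $sG$ with $G(0)=0$. This way of factoring the
Kuranishi map follows \cite{Fri} and \cite[Sect.~3]{Sou20}.

\begin{lem}
The differential of $G|_L$ at $0$ is not zero.
\end{lem}
\begin{proof}
Let $A=\IC[\eta]/(\eta^2)$ and choose a tangent vector $\Spec A\to B$ at $b$
along which $\alpha_1+\alpha_2=1+\eta$. The corresponding deformation $X_A$
is locally trivial, so it is induced by a map $j\colon\Spec A\to L$. We show
that $j^*G\neq0$.

Suppose that $j^*G=0$. Complete $s$ to a coordinate system, and extend $j$ to
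a map $\Spec A[\epsilon]/(\epsilon^2)\to\IC^9$ by setting $s=\epsilon$ and
keeping the other coordinates. Then $G$ pulls back to a multiple of
$\epsilon$, and $sG$ to zero. We obtain a first order deformation of $X_A$
over $A$, and with it a global section $\xi$ of $\kt^1_{X_A/A}$. Since
$\partial/\partial s$ is not tangent to $L$, the sequence \eqref{eq: ext}
shows that $\xi$ is non-zero modulo $\eta$.

The computations in Lemma~\ref{lem: leading} and Proposition~\ref{prop: T1}
hold unchanged with coefficients in $A$, because the $\gamma_i$ do not depend
on $b$ and the $\alpha_i$ are units. So $\xi$ is given by \eqref{eq: f} with
$\lambda_1=\lambda_2=\lambda\in A$ and
$0=(\alpha_1+\alpha_2-1)\lambda=\eta\lambda$. Then $\lambda$, and hence
$\xi$, vanishes modulo $\eta$, a contradiction.
\end{proof}

Thus $s_1=s$ and $s_2=G$ are part of a coordinate system, and $\Def(X)$ has
the form claimed. It remains to find a smooth fibre. Restrict the Kuranishi
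family to a small disc through $0$ in $\{G=0\}$ on which $s$ is a coordinate.
The disc is not tangent to $L$, so it defines a non-zero section $\xi$ of
$\kt^1_X$. By Proposition~\ref{prop: T1} this section does not vanish at $P$,
and by \eqref{eq: f} it is given, up to a constant factor, by
\[f=\frac{t-\alpha_2}{t(1-t)}.\]
Its only zero is therefore a simple one, at the point $t=\alpha_2$ of
$D\setminus\{P\}$.

Near any point of $D$ the family has an equation $F=sh$, where $F$ is $uvw$
or $\varphi_1\varphi_2$ and $h|_D=\xi(F)$. Where $\xi\neq0$ we absorb the
unit $h$ into one of the coordinates. At the zero of $\xi$ we use $h$ as a
coordinate in place of $t$. The equation becomes one of
\[uvw=s,\qquad\varphi_1\varphi_2=s,\qquad\varphi_1\varphi_2=sh,\]
and in each case the fibres with $s\neq0$ are smooth. As $X$ is compact and
smooth outside $D$, the whole fibre is smooth for small $s\neq0$. Its
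canonical class is ample of square 1, and $p_g=q=0$ by semicontinuity. It is
therefore a Godeaux surface, and Theorem B is proved. \qed

\end{document}
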